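\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof.]}{\end{proof}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\gf}{GF}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\del}{\backslash}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Fib}{\mathbb{P}_{\mathrm{Fib}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Fields with at least four elements]{The $U_{3,6}$-free matroids representable over all fields with at least four elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
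Let $M$ be a matroid with no $U_{3,6}$-minor. We prove that if $M$ is representable over $\gf(4)$, $\gf(5)$, $\gf(7)$ and $\gf(8)$, then it is representable over every field with at least four elements. This happens precisely when $M$ is representable over a partial field generated by seven consecutive terms of a generic Fibonacci sequence. We also prove that if $M$ is representable over $\gf(4)$ and $\gf(8)$, then it is representable over $\gf(2^k)$ for all $k>1$, and again we identify the partial field.

For matroids with no $U_{3,6}$-minor, the first result extends theorems of Tutte and Whittle to the next field size, and the second confirms a conjecture of Pendavingh and Van Zwam.
\end{abstract}

\maketitle

\section{Introduction}

A matrix over a \emph{partial field} gives representations over many fields at once. Tutte \cite{Tutte} proved that a matroid representable over $\gf(2)$ and $\gf(3)$ is regular, and hence representable over all fields. Whittle \cite{W97} proved that a matroid representable over $\gf(3)$, $\gf(4)$ and $\gf(5)$ is near-regular, and hence representable over all fields with at least three elements. The next case is one of the problems that led Clark, Mayhew, Van Zwam and Whittle \cite{CMvZW} to study fragile matroids.

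\begin{problem}\label{prob}
Let $\mathcal{M}_4$ be the class of matroids representable over every field with at least four elements. Identify a partial field whose representable matroids are exactly the members of $\mathcal{M}_4$.
\end{problem}

Van Zwam \cite[Conjecture 4.4.2]{vZ} proposed the partial field $\PP_4$ generated by $-1$, $\alpha$, $\alpha-1$, $\alpha+1$ and $\alpha-2$. It appears to be too small: Brettell's catalogue \cite{Sage} records a matroid $UG_{10}$ that belongs to $\mathcal{M}_4$, by way of a larger partial field, but is not $\PP_4$-representable. Grace \cite{Grace} described the large, highly connected members of $\mathcal{M}_4$, subject to hypotheses from matroid structure theory.

The closest earlier work is that of Brettell, Oxley, Semple and Whittle \cite{BOSW}. Building on \cite{CMvZW} and on computations of Brettell and Pendavingh \cite{BP}, they found the excluded minors for the $2$-regular matroids, a proper subclass of $\mathcal{M}_4$. Up to duality, every other member of $\mathcal{M}_4$ has one of $F_7^=$, $P_8^-$, $TQ_8$ and $U_{3,6}$ as a minor. They observe that existing techniques for excluded minors would need a new fragility analysis for each of the four.

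In this paper we solve Problem \ref{prob} when $U_{3,6}$ is excluded and the other three minors are allowed. The polynomials
\[
(f_0,\dots,f_6)=(2\alpha-3,\ 2-\alpha,\ \alpha-1,\ 1,\ \alpha,\ \alpha+1,\ 2\alpha+1)
\]
satisfy $f_{n+2}=f_{n+1}+f_n$. The \emph{Fibonacci partial field} $\Fib$ is generated by $-1$ and these seven terms. The middle five generate $\PP_4$.

\begin{theorem}\label{thm:A}
The following are equivalent for a matroid $M$ with no $U_{3,6}$-minor.
\begin{enumerate}[(i)]
\item $M$ is representable over every field with at least four elements.
\item $M$ is representable over $\gf(4)$, $\gf(5)$, $\gf(7)$ and $\gf(8)$.
\item $M$ is $\Fib$-representable.
\end{enumerate}
\end{theorem}

Let $\UU_1^{(2)}$ be the partial field generated by $\alpha$ and $\alpha+1$ in $\gf(2)(\alpha)$. Pendavingh and Van Zwam \cite[Section 6]{PvZlift} conjectured that (i) and (iii) of the next theorem are equivalent for all matroids.

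\begin{theorem}\label{thm:B}
The following are equivalent for a matroid $M$ with no $U_{3,6}$-minor.
\begin{enumerate}[(i)]
\item $M$ is representable over $\gf(2^k)$ for every $k>1$.
\item $M$ is representable over $\gf(4)$ and $\gf(8)$.
\item $M$ is $\UU_1^{(2)}$-representable.
\end{enumerate}
\end{theorem}

We have not been able to remove the hypothesis on $U_{3,6}$, so Problem \ref{prob} and the conjecture remain open for matroids with this minor. Nor do we claim that $\Fib$ is the smallest partial field for which Theorem \ref{thm:A} holds.

Both theorems follow from Theorem \ref{thm:main}, which lifts representations over a product of small fields and lists the cross ratios of the lift. Lifting from a product of fields is an idea of Pendavingh and Van Zwam \cite{PvZlift}, and assembling a matrix from two single-element deletions follows Geelen, Gerards and Kapoor \cite{GGK}. What replaces a fragility analysis is a specialization argument. If a subdeterminant of the assembled matrix has an irrational zero, then evaluating there gives a matroid that is not quaternary, and each excluded minor for $\gf(4)$ leads to a contradiction. The arguments below need no computer, although the theorem we quote from \cite{BOSW} does.

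Section \ref{sec:prelim} contains background on cross ratios, connectivity and $\Delta$-$Y$ exchange, and Section \ref{sec:small} deals with some small matroids. The main result is stated in Section \ref{sec:main}. In Section \ref{sec:setup} we construct a matrix from a minimal counterexample, and the remaining sections show that this matrix is the required lift.

We use the terminology of Oxley \cite{Oxley}. We write $\cQ$ for the class of quaternary matroids with no $U_{3,6}$-minor. It is closed under minors and duality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial fields}
A \emph{partial field} $\PP=(R,G)$ consists of a commutative ring $R$ and a group $G$ of units of $R$ containing $-1$. When $\PP$ is given by generators of $G$ in a field, $R$ is the subring generated by $G$. A \emph{$\PP$-matrix} has all its subdeterminants in $G\cup\{0\}$. Representations are in reduced form, with rows labelled by a basis, and $A-e$ is $A$ without the column $e$. Representations that differ by pivoting and scaling are \emph{equivalent}. Minors and duals of represented matroids carry the induced representations.

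A \emph{homomorphism} of partial fields is a ring homomorphism taking group into group. It takes a representation of a matroid to a representation of the same matroid. A finite product of fields, with all its units, is a partial field, and a representation over it is a list of representations over the factors. The matroids representable over a partial field are closed under minors, duality, direct sums and $2$-sums. See \cite{PvZlift,PvZconf} for these facts.

A represented $U_{2,4}$ is equivalent to four points $\infty,0,1,p$ on a line. Its \emph{cross ratios} are the members of
\[
\Asc(p)=\Bigl\{p,\ 1-p,\ \tfrac1p,\ \tfrac1{1-p},\ \tfrac{p}{p-1},\ \tfrac{p-1}{p}\Bigr\}.
\]
The cross ratios of a represented matroid are those of its $U_{2,4}$-minors. They are unchanged by duality and by series and parallel extension.

A matroid is connected exactly when the bipartite support graph of a representation is connected. Given a spanning tree of this graph, there is a unique scaling of the matrix with all tree entries equal to $1$. We call it \emph{normalized}. We say that a homomorphism $\phi$ \emph{separates} a set $\cF$ if, for all $p,q\in\cF\cup\{1\}$ and $\varepsilon=\pm1$,
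\[
\phi(p)=\varepsilon\phi(q)\quad\text{implies}\quad p=\varepsilon q .
\]

\begin{lemma}\label{lem:equal}
Let $A$ and $A'$ be $\PP$-representations of a connected matroid, normalized on the same tree, with all cross ratios in $\cF$. If $\phi$ separates $\cF$ and $\phi(A)=\phi(A')$, then $A=A'$.
\end{lemma}

\begin{proof}
Suppose not. Among the entries where $A$ and $A'$ differ, choose one whose ends are closest in the graph of entries where they agree. With a shortest such path it forms an induced cycle of the support graph, of length $2k$ say. In each matrix, $(-1)^k$ times the alternating product around this cycle is $1$ or a cross ratio. The two products have the same image under $\phi$, so they are equal. Hence the chosen entries agree, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pmatrix}
Let $\PP=(R,G)$ with $R$ a domain. If a matrix over the fraction field of $R$ has its entries in $G\cup\{0\}$ and its cross ratios in $G$, then it is a $\PP$-matrix.
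\end{lemma}

\begin{proof}
After a pivot, each nonzero entry is, up to sign, a product of powers of old entries and of at most one cross ratio. So all entries stay in $G\cup\{0\}$. Every nonzero subdeterminant is, up to sign, a product of successive pivot entries.
\end{proof}

\subsection{Pentagons}
We use the theorem of Kahn \cite{Kahn} that two $\gf(4)$-representations of a $3$-connected matroid are equivalent after applying a field automorphism. We also use the following.

\begin{theorem}[\cite{GGK}]\label{thm:GGK}
The excluded minors for the quaternary matroids are $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$, $(F_7^-)^*$, $P_8$ and $P_8^=$.
\end{theorem}

In particular, a simple rank-$3$ member of $\cQ$ on six elements has at least two dependent triples, since it is neither $U_{3,6}$ nor $P_6$.

A \emph{pentagon} is a minor isomorphic to $U_{2,5}$ or $U_{3,5}$. Dualizing if necessary, we regard a represented pentagon as an unordered set of five points on a line, up to projective equivalence. It has five $U_{2,4}$-minors.

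\begin{lemma}\label{lem:generate}
Let $M\in\cQ$ be $3$-connected, let $P$ be a pentagon of $M$, and let $\mathbb{F}$ be a field.
\begin{enumerate}[(i)]
\item All cross ratios of an $\mathbb{F}$-representation of $M$ lie in the subfield generated by the cross ratios of $P$.
\item Two $\mathbb{F}$-representations of $M$ that are equivalent on $P$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\PP'\subseteq\PP$ be a subfield of $\mathbb{F}$ for (i), and the diagonal of $\mathbb{F}\times\mathbb{F}$ for (ii). Call a $\PP$-represented matroid \emph{confined} if its representation is equivalent to one over $\PP'$. The Confinement Theorem \cite{PvZconf} says the following. If a $3$-connected represented matroid is not confined but has a confined $3$-connected minor $N$, then it has an unconfined minor obtained from a copy of $N$ by one or two $3$-connected single-element extensions or coextensions.

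Take $N=P$. Within $\cQ$, the first step extends $U_{3,5}$ or coextends $U_{2,5}$, and it produces $Q_6$. The matroid $Q_6$ is self-dual and has a $U_{3,5}$-restriction. So, up to duality, each step adds a point to a rank-$3$ matroid with a $U_{3,5}$-restriction. The new point lies on two lines spanned by this restriction. It is their intersection, so each step preserves confinement.
\end{proof}

The \emph{$2$-regular} partial field $\UU_2$ is generated by $-1$, $\alpha$, $\beta$, $1-\alpha$, $1-\beta$ and $\alpha-\beta$, where $\alpha$ and $\beta$ are indeterminates. Semple \cite{Semple} showed that $\{\infty,0,1,\alpha,\beta\}$ is the only pentagon over $\UU_2$, that its cross ratios are the only ones over $\UU_2$, and that $U_{3,6}$ is not $2$-regular. Every pentagon over a partial field is a homomorphic image of this one. So Lemma \ref{lem:generate}(ii) gives the following.

\begin{lemma}\label{lem:2reg}
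Let $M$ be $3$-connected and $2$-regular, with a pentagon $P$. Then $M$ has a $\UU_2$-representation $A$ in which $P$, in any prescribed order, is $(\infty,0,1,\alpha,\beta)$. Every representation of $M$ over a product of fields is equivalent to $\phi(A)$, where $\phi$ is the homomorphism determined by the representation of $P$.
\end{lemma}

\subsection{Connectivity}
Whittle \cite[Lemma 3.4]{W99} proved that if $N$ is a $3$-connected minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$ and $r^*(M)>r^*(N)$, then $\co(M\del e)$ is $3$-connected and has an $N$-minor for some element $e$. The next proof adapts arguments from the same paper.

\begin{lemma}\label{lem:pair}
Let $M$ be a $3$-connected matroid with no triads, with $r^*(M)\ge4$, and with a $U_{3,5}$-minor. Then there are distinct elements $a,b$ such that $M\del a$ and $M\del b$ are $3$-connected and one of the following holds.
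\begin{enumerate}[(i)]
\item $M\del a,b$ has a pentagon.
\item For some element $e$, the matroid $M\del e$ has a $2$-separation $(X,Y)$ with $a,b\in X$, and the summand containing $Y$ in the corresponding $2$-sum has a pentagon.
\end{enumerate}
\end{lemma}

\begin{proof}
As $M$ has no triads, its single-element deletions are simple and cosimple. By two applications of Whittle's lemma, there are $a$ and $e$ such that $M\del a$ is $3$-connected and $\co(M\del a,e)$ is $3$-connected with a $U_{3,5}$-minor. If $M\del e$ is $3$-connected, take $b=e$.

Otherwise let $(X,Y)$ be a $2$-separation of $M\del e$ with $a\in X$. Both sides have at least three elements. The matroid $M\del a,e$ is connected and has rank $r(M)$. So $(X-a,Y)$ is a $2$-separation of it, and $a\in\cl(X-a)$. One of $X-a$ and $Y$ lies in a series class of $M\del a,e$. It is not $Y$, since $Y$ would then lie in a series class of $M\del e$. Thus $X-a$ is independent, the summand containing $Y$ has a pentagon, and $X$ has corank two in $M\del e$.

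Choose $b\neq a$ in the unique circuit contained in $X$. The set $L=(X\cup e)-b$ has at least three elements and has corank two in $M\del b$. Suppose that $M\del b$ has a $2$-separation $(U,V)$. We may assume that $|U\cap L|\geq2$, so $L$ lies in the coclosure of $U$. Since $M\del b$ is simple and cosimple, we can move the elements of $L$ into $U$ one at a time and keep a $2$-separation. Now $b\in\cl(U)$, contradicting the $3$-connectivity of $M$.
\end{proof}

In both outcomes $M\del a,b$ is connected and has rank $r(M)$. Moreover, in any representation of $M$, the given pentagon is a represented minor of both $M\del a$ and $M\del b$. In outcome (ii) this is because $M\del a,e$ and $M\del b,e$ are connected, so each has the summand containing $Y$ as a minor. We call it the \emph{common pentagon}.

\begin{lemma}\label{lem:link}
Let $H$ be a connected represented matroid with basis $I\cup\{c,d\}$. Suppose that every non-loop of $H/I$ is in the parallel class of $c$ or of $d$. Then there are a set $J$ and elements $z,c',d'$ such that $J\cup z$ is a basis of $\cl(I)$, and $\{z,c,c'\}$ and $\{z,d,d'\}$ are triangles of $H/J$.
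\end{lemma}

\begin{proof}
Take a shortest path $c,y_0,z_1,y_1,\dots,z_k,y_k,d$ in the support graph for the given basis. No column is nonzero in both rows $c$ and $d$, so $k\ge1$. The path is induced, so $y_1,\dots,y_{k-1}\in\cl(I)$. Let $J=(I-\{z_1,\dots,z_k\})\cup\{y_1,\dots,y_{k-1}\}$. In $H/J$ the elements $z_i$ are parallel, and we may take $z=z_1$, $c'=y_0$ and $d'=y_k$.
\end{proof}

In the plane obtained by contracting $J$, the four lines joining a point of $\{c,c'\}$ to a point of $\{d,d'\}$ are the \emph{transversals}.

\subsection{Delta-Y exchange}
Let $T=\{p,q,s\}$ be an independent triad of a $\PP$-represented matroid $M$. Scale the vectors $p,q,s$ so that their differences lie in the hyperplane spanned by $E(M)-T$, and replace them by $q-s$, $s-p$ and $p-q$. This gives the $Y$-$\Delta$ exchange $\nabla_T(M)$. The determinants of bases are the same before and after, up to sign and a common factor, so the result is again $\PP$-represented. The exchange commutes with homomorphisms, and it is reversed by performing it in the dual; see \cite{OSV}. If $M$ is $3$-connected, then so is $\si(\nabla_T(M))$ \cite[Lemma 9.3]{HOSW}.

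\begin{lemma}\label{lem:DY}
The represented matroids $M$ and $\nabla_T(M)$ have the same cross ratios and the same pentagons. One has a $U_{3,6}$-minor if and only if the other does.
\end{lemma}

\begin{proof}
By duality it suffices to find each $U_{2,4}$-, $U_{2,5}$-, $U_{3,5}$- or $U_{3,6}$-minor $N$ of $M$ again in $\nabla_T(M)$. Suppose that $T\not\subseteq E(N)$. Deleting one element of $T$ puts the other two in series, so we may assume that an element of $T$, say $p$, is contracted. But $M/p$ is a single-element deletion of $\nabla_T(M)$.

Now suppose that $T\subseteq E(N)$. Then $T$ is codependent in $N$, so $N$ is $U_{3,5}$ or $U_{2,4}$. In the first case the corresponding minor of $\nabla_T(M)$ is a $U_{2,5}$ giving the same five points. In the second, write $N$ as a restriction of $M/I$ with $|I|=r(M)-2$, and choose $c\in I$ so that $T$ is independent in $M/(I-c)$. After contracting $I-c$, the three new points and $c$ form a four-point line with the cross ratios of $N$. Both assertions follow by comparing determinants.
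\end{proof}

\section{Small cases}\label{sec:small}

The matroid $F_7^=$ is obtained by relaxing a line of $F_7^-$. The matroids $P_8^-$ and $P_8^=$ are obtained from $P_8$ by relaxing one and both of its two disjoint circuit-hyperplanes. For $TQ_8$ see \cite{BOSW}. We call $F_7^=$, $(F_7^=)^*$, $P_8^-$ and $TQ_8$ the \emph{seeds}. The following is immediate from the list of excluded minors in \cite[Theorem 1.2]{BOSW}.

\begin{theorem}\label{thm:BOSW}
A $\gf(5)$-representable member of $\cQ$ is $2$-regular or has a seed as a minor.
\end{theorem}

Let $\KK_2$ be the partial field generated by $-1$, $\beta$, $\beta-1$ and $\beta+1$, where $\beta$ is an indeterminate. Each seed has universal partial field $\KK_2$ \cite[Appendix]{BOSW}. So every representation of a seed is, up to scaling, a homomorphic image of a $\KK_2$-representation. The cross ratios over $\KK_2$ lie in $\Asc(\beta)\cup\Asc(-\beta)\cup\Asc(\beta^2)$; see \cite[Section 4]{PvZlift}.

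\begin{lemma}\label{lem:seed}
Every seed has a pentagon. In any representation of the seed, two of the five $U_{2,4}$-minors of this pentagon have the same cross ratios.
\end{lemma}

\begin{proof}
There is a homomorphism from $\KK_2$ to $\gf(5)$, but none to $\gf(3)$. So a seed is not ternary and has no $F_7$- or $F_7^*$-minor, and therefore has a pentagon. Its five $U_{2,4}$-minors share at most three sets of cross ratios.
\end{proof}

\begin{lemma}\label{lem:relax}
Let $N'$ be an excluded minor for the quaternary matroids. Let $N\in\cQ$ have the same ground set, and suppose that every basis of $N'$ is a basis of $N$. Then $N$ is a seed.
\end{lemma}

\begin{proof}
If $N'$ has six elements, then $N$ is $U_{2,6}$, $U_{4,6}$, $P_6$ or $U_{3,6}$, which is impossible.

Let $N'=F_7^-$. It consists of a quadrangle and its three diagonal points, and its nontrivial lines are the six sides of the quadrangle. At least one side is independent in $N$. If two sides through a common vertex are, then deleting a vertex on neither of them leaves $P_6$ or $U_{3,6}$. If two opposite sides are, and no others, then contracting their diagonal point gives $U_{2,6}$. So $N=F_7^=$. The case $N'=(F_7^-)^*$ is dual.

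Label $P_8$ by $\mathbb{Z}_8$ so that its non-spanning circuits are the set of even elements, the set of odd elements, and the eight sets $C_i=\{i,i+1,i+3,i+4\}$. Let $N'$ be $P_8$ or $P_8^=$. The only possible dependent triples of $N/0\del4$ are $C_5-0$ and $C_7-0$, so both $C_5$ and $C_7$ are circuits of $N$. By cyclic symmetry every $C_i$ is a circuit of $N$. As $N$ is quaternary, it is $P_8^-$.
\end{proof}

\section{The main result}\label{sec:main}

We treat Theorems \ref{thm:A} and \ref{thm:B} together. Each has a \emph{setting}, consisting of
\begin{itemize}
\item a prime field $\KK$ and a partial field $\PP$ contained in $\KK(\alpha)$;
\item a product $\PP_0$ of finite fields, one of which is $\gf(4)$;
\item a set $\Phi$ of homomorphisms from $\PP$ to $\PP_0$; and
\item a list of \emph{standard} pentagons over $\PP$.
\end{itemize}
Let $\cF$ be the set of cross ratios of the standard pentagons. A pentagon over $\PP_0$ is \emph{standard} if it is the image of a standard pentagon under a member of $\Phi$. We extend each $\phi\in\Phi$ to fractions whose denominators it maps to units. Each setting will have the following properties.
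\begin{enumerate}
\item[(L1)] Every $\phi\in\Phi$ separates $\cF$.
\item[(L2)] A standard pentagon over $\PP_0$ determines the member of $\Phi$ from which it arises.
\item[(L3)] Let $P$ be a pentagon over $\KK(\alpha)$. Suppose that its cross ratios generate $\KK(\alpha)$, have no zeros or poles outside $\KK\cup\{\infty\}$, and are mapped to units by some $\phi\in\Phi$. If two $U_{2,4}$-minors of $P$ have their cross ratios in $\cF$, then $P$ is standard.
\end{enumerate}

Write $x^+=1+1/x$, and fix $\omega\in\gf(4)-\gf(2)$. The six elements of $\gf(8)-\gf(2)$ form two orbits under squaring. These are also the orbits of $x\mapsto x^+$, and $x\mapsto x+1$ interchanges them.

\subsection{The Fibonacci setting}
Let $\KK=\mathbb{Q}$, let $\PP=\Fib$, and let
\[
\PP_0=\gf(4)\times\gf(5)\times\gf(7)\times\gf(8).
\]
The set $\Phi$ consists of the six maps $\alpha\mapsto(\omega,3,4,\xi)$ with $\xi\in\gf(8)-\gf(2)$.

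The element $\tau=(\omega,3)$ of $\gf(4)\times\gf(5)$ satisfies $\tau^2=\tau+1$. The members of
\begin{equation}\label{eq:asc}
\Asc(-x)=\{-x,\ 1+x,\ -1/x,\ 1/(1+x),\ x^+,\ 1/x^+\}
\end{equation}
take, at $x=\tau$, all six values possible for a cross ratio over $\gf(4)\times\gf(5)$. So a $U_{2,4}$ over $\PP_0$ has a unique cross ratio $-x$ for which $x$ projects to $\tau$. We call $x$ its \emph{label}. We use the same term for a $U_{2,4}$ whose cross ratios have been mapped to $\PP_0$ by a homomorphism.

The points $\{\infty,0,1,-x,1+y\}$ have five $U_{2,4}$-minors, whose cross ratios include the negatives of
\begin{equation}\label{eq:cycle}
x,\quad y,\quad \frac{1+y}{x},\quad \frac{1+x+y}{xy},\quad \frac{1+x}{y}.
\end{equation}
This is the classical five-term cycle, in which the two neighbours of a term $t$ have product $1+t$. Compare the foundation of $U_{2,5}$ in \cite{BLZ}.

Every pentagon over $\PP_0$ can be put in this form with $x$ and $y$ projecting to $\tau$. Indeed, $S_5$ permutes the ordered pentagons over $\gf(4)$ transitively with stabilizer $A_5$, and those over $\gf(5)$ transitively with a stabilizer containing an odd permutation. So it is transitive on pairs. Thus \emph{the five labels of a pentagon form a cycle \eqref{eq:cycle}}.

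Two terms of a cycle, with their positions, determine the rest. If two terms are equal, or are of the form $x$ and $x^+$, then the cycle has the form
\begin{equation}\label{eq:sym}
x,\quad x,\quad x^+,\quad (x^+)^2-1,\quad x^+ .
\end{equation}
Extend $(f_n)$ to all integers $n$ by the recurrence, and put
\[
r_n=\frac{f_{n+1}}{f_n},\qquad s_n=r_{n+1}^2-1=\frac{f_nf_{n+3}}{f_{n+1}^2}.
\]
Then $r_n^+=r_{n+1}$. Let $K_n$ be the pentagon with labels $r_n,r_n,r_{n+1},s_n,r_{n+1}$. The standard pentagons are $K_0,K_1,K_2,K_3$, and their labels are $r_0,\dots,r_4$ and $s_0,\dots,s_3$. In $\gf(7)$,
\begin{equation}\label{eq:seven}
(r_0,\dots,r_5)=(1,2,5,4,3,6),\qquad (s_{-1},\dots,s_4)=(0,3,3,1,1,0).
\end{equation}

\begin{lemma}\label{lem:fib1}
The Fibonacci setting satisfies {\rm(L1)} and {\rm(L2)}. A pentagon over $\PP_0$ is standard if and only if two of its labels are equal. If it is not standard, then the homomorphism from $\UU_2$ that it determines separates the cross ratios of $\UU_2$.
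\end{lemma}

\begin{proof}
At $x=\tau$ no member of \eqref{eq:asc} is $\pm1$. The only pairs with sum zero are $\{-x,x^+\}$ and $\{-1/x,1/x^+\}$. So, to prove separation, it suffices to show for labels $x,y$ that
\[
\phi(x)=\phi(y)\ \Rightarrow\ x=y,\qquad \phi(x)=\phi(y)^+\ \Rightarrow\ x=y^+ .
\]
In $\gf(8)$ the $r_n$ lie in one orbit and the $s_n$ in the other, and $s_n$ determines $n$ modulo $3$. For two labels $r_m,r_n$, both implications follow from \eqref{eq:seven}. If $\phi(s_m)=\phi(s_n)$, then $m\equiv n\pmod 3$, and \eqref{eq:seven} gives $m=n$. In $\gf(7)$ we have $s_n^+\in\{2,6\}$ for $0\le n\le3$, so $\phi(s_m)=\phi(s_n)^+$ does not occur. This proves (L1).

A pentagon over $\PP_0$ with two equal labels has the form \eqref{eq:sym}. In $\gf(7)$ neither $x$ nor $x^+$ is $0$ or $-1$, so $x=r_n$ there for a unique $n\in\{0,1,2,3\}$. There is then a unique $\xi$ with $\phi(r_n)=x$. The label $x$ is determined by the pentagon: its two repeated labels are $x$ and $x^+$, and $x^{++}\ne x$ in $\gf(8)$. This proves (L2) and the second assertion.

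Finally, in a non-standard pentagon the labels are distinct, and no two are of the form $x,x^+$. Also $x=x^+$ has no solution in $\gf(7)$. So both implications hold.
\end{proof}

\begin{lemma}\label{lem:fib2}
The Fibonacci setting satisfies {\rm(L3)}.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the two given labels. If they are adjacent in the cycle, then $(1+x+y)/(xy)$ is a label. Otherwise $xy-1$ is a label. So the numerator of $1+x+y$, or of $xy-1$ respectively, splits into linear factors over $\mathbb{Q}$.

If $x=y=r_n$, then the pentagon is $K_n$ or $K_{n-1}$. It is not $K_{-1}$ or $K_4$, because $s_{-1}$ and $s_4$ vanish in $\gf(7)$. If $\{x,y\}=\{r_n,r_{n+1}\}$, then it is $K_n$.

Table \ref{tab} covers all other pairs. Its first three rows use $u=r_n$, and the others use $u=r_{n+1}$. In either case $u$ is a fractional linear function of $\alpha$ over $\mathbb{Q}$. Two entries give $K_n$. Each other entry is a factor of the relevant numerator. The quadratics have non-square discriminant, the cubics have no rational root, and the quartics have an irreducible cubic factor modulo $3$. So none of these numerators splits.
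\end{proof}

\begin{table}[ht]
\[
\begin{array}{cc|l|l}
x&y&1+x+y&xy-1\\ \hline
r_n&r_{n+2}&u^2+4u+2&2u^2-1\\
r_n&r_{n+3}&2u^2+6u+3&3u^2-1\\
r_n&r_{n+4}&3u^2+10u+5&5u^2-2\\ \hline
s_n&r_{n-3}&3u^3-5u^2-2u+3&2u^3-3u^2+u-2\\
s_n&r_{n-2}&2u^2-u-2&u^3-2u^2+u-1\\
s_n&r_{n-1}&u^3-2u^2-u+1&u^3-u^2-1\\
s_n&r_{n}&u^3-u^2+1&K_n\\
s_n&r_{n+1}&K_n&u^3-u-1\\
s_n&r_{n+2}&u^3+u+1&u^3+u^2-2u-1\\
s_n&r_{n+3}&u^3+u^2+2u+1&2u^2-u-2\\
s_n&r_{n+4}&2u^3+u^2+3u+2&3u^3+2u^2-5u-3\\ \hline
s_n&s_n&2u^2-1&u^2-2\\
s_n&s_{n+1}&u^3-u^2+u+1&2u^3-2u-1\\
s_n&s_{n+2}&u^3+2u^2+4u+2&3u^3-u^2-3u-1\\
s_n&s_{n+3}&4u^4+4u^3+6u^2+8u+3&5u^4+8u^3-6u^2-12u-4
\end{array}
\]
\caption{Factors of the numerators in Lemma \ref{lem:fib2}.}\label{tab}
\end{table}

\subsection{The characteristic-two setting}
Let $\KK=\gf(2)$, let $\PP=\UU_1^{(2)}$, and let $\PP_0=\gf(4)\times\gf(8)$. Fix $\xi\in\gf(8)-\gf(2)$. The set $\Phi$ consists of the two maps $\alpha\mapsto(\omega,\xi)$ and $\alpha\mapsto(\omega,\xi+1)$. The standard pentagons are $\{\infty,0,1,p,p+1\}$ with $p\in\Asc(\alpha)$. In each, four $U_{2,4}$-minors have cross ratios $\Asc(\alpha)$ and the fifth has cross ratios $\Asc(\alpha^2)$. So $\cF=\Asc(\alpha)\cup\Asc(\alpha^2)$.

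\begin{lemma}\label{lem:two}
The characteristic-two setting satisfies {\rm(L1)}, {\rm(L2)} and {\rm(L3)}. Moreover, every pentagon over $\PP_0$ is standard.
\end{lemma}

\begin{proof}
There are twelve possible cross ratios over $\PP_0$. They form the two classes $\Asc(\omega,\xi)$ and $\Asc(\omega,\xi+1)$, and squaring interchanges these classes. So each $\phi\in\Phi$ is injective on $\cF\cup\{1\}$, giving (L1). The class that occurs four times in a standard pentagon determines $\phi$, giving (L2).

In any pentagon over $\PP_0$, two $U_{2,4}$-minors have the same class. So it is $\{\infty,0,1,p,q\}$ with $q\in\Asc(p)$. Since $p\ne q$ in $\gf(4)$, the element $q$ is one of $p+1$, $1/p$ and $p/(p+1)$. After permuting $\infty,0,1$ we have $q=p+1$, so the pentagon is standard.

For (L3), write $P=\{\infty,0,1,p,q\}$ with $p,q\in\cF$. As $p$ and $q$ generate $\KK(\alpha)$, they are not both squares, so we may assume that $p=\alpha$. Then $q(\omega)=\omega^2$, so $q$ is one of
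\[
\alpha+1,\quad \frac1\alpha,\quad \frac{\alpha}{\alpha+1},\quad \alpha^2,\quad \frac1{\alpha^2+1},\quad \frac{\alpha^2+1}{\alpha^2}.
\]
The first three give standard pentagons. So does the fourth, as we see by dividing all five points by $\alpha$. For the last two, the numerator of $p+q$ is an irreducible cubic, contrary to hypothesis.
\end{proof}

\subsection{Lifts}
A \emph{lift} of a $\PP_0$-matrix $A_0$ is a $\PP$-matrix $A$, together with some $\phi\in\Phi$, such that $\phi(A)$ is equivalent to $A_0$, all pentagons of $A$ are standard, and all cross ratios of $A$ are in $\cF$. Our main result is the following.

\begin{theorem}\label{thm:main}
In either setting, let $M\in\cQ$ be $3$-connected, and let $A_0$ be a $\PP_0$-representation of $M$ in which some pentagon is standard. Then $A_0$ has a lift.
\end{theorem}

\section{The setup}\label{sec:setup}

Let $(M,A_0)$ be a counterexample to Theorem \ref{thm:main}. Choose it with $|E(M)|$ minimum and, subject to that, with $r(M)$ minimum.

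\begin{lemma}\label{lem:basic}
The matroid $M$ is not $2$-regular, has no triads, has corank at least four, and has a $U_{3,5}$-minor.
\end{lemma}

\begin{proof}
Suppose that $M$ is $2$-regular, and apply Lemma \ref{lem:2reg} to a standard pentagon of $A_0$. The homomorphism $\UU_2\to\PP_0$ factors through $\PP$, and the image of the $\UU_2$-representation in $\PP$ is a lift. So $M$ is not $2$-regular. In particular $M$ is not $U_{2,5}$, $U_{3,5}$ or $Q_6$, so $|E(M)|\ge7$ and $r(M)\ge3$.

The dual of a counterexample is a counterexample. Hence $r(M)\le r^*(M)$, and so $r^*(M)\geq4$. A $3$-connected matroid of rank and corank at least three has a $U_{2,5}$-minor if and only if it has a $U_{3,5}$-minor \cite[Proposition 12.2.15]{Oxley}.

Finally, suppose that $T$ is a triad. It is independent. By Lemma \ref{lem:DY} and the choice of $M$, the representation of $\si(\nabla_T(M))$ has a lift. Restoring parallel elements and reversing the exchange gives a lift of $A_0$, a contradiction.
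\end{proof}

Choose $a$ and $b$ as in Lemma \ref{lem:pair}, and let $P$ be the common pentagon. Pivot so that the rows of $A_0$ are labelled by a basis of $M\del a,b$. There are two cases.

\medskip
\emph{Case 1: $P$ is standard.} By minimality, $A_0-a$ and $A_0-b$ have lifts. By (L2) they use the same $\phi\in\Phi$. Put $\PP'=\PP$ and $\cF'=\cF$.

\medskip
\emph{Case 2: $P$ is not standard.} By Lemma \ref{lem:two} we are in the Fibonacci setting. Suppose that $M\del a$ has a seed as a minor. Then it has a standard pentagon, by Lemmas \ref{lem:seed} and \ref{lem:fib1}. So $A_0-a$ has a lift, and $P$ is standard, a contradiction. By Theorem \ref{thm:BOSW}, $M\del a$ is $2$-regular, and similarly so is $M\del b$. By Lemma \ref{lem:2reg}, both $A_0-a$ and $A_0-b$ are equivalent to images of $\UU_2$-matrices under the homomorphism $\phi$ determined by $P$. Put $\PP'=\UU_2$, and let $\cF'$ be the set of cross ratios of $\UU_2$.

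\medskip
In both cases $\phi$ separates $\cF'$. Take a spanning tree of the support graph of $A_0-a-b$, and add one edge at $a$ and one at $b$. Normalize $A_0$ and the two $\PP'$-matrices on this tree. By Lemma \ref{lem:equal}, the two $\PP'$-matrices agree on their common part. So there is a matrix $A$ such that
\begin{enumerate}
\item[(A1)] $\phi(A)=A_0$; and
\item[(A2)] $A-a$ and $A-b$ are $\PP'$-matrices with all cross ratios in $\cF'$.
\end{enumerate}
In the next three sections we show that $A$ represents $M$, that its subdeterminants have only rational zeros, and that its cross ratios lie in $\cF$.

\section{Dependent sets}

\begin{lemma}\label{lem:represents}
Over the fraction field of the ring of $\PP'$, the matrix $A$ represents $M$.
\end{lemma}

\begin{proof}
Let $\widehat M$ be the matroid represented by $A$. By (A1), every basis of $M$ is a basis of $\widehat M$. By (A2), $\widehat M\del a=M\del a$ and $\widehat M\del b=M\del b$. Suppose that some basis of $\widehat M$ is dependent in $M$. It has the form $I\cup\{a,b\}$. Then $a$ and $b$ are parallel non-loops in $M/I$, but they are not parallel in $\widehat M/I$. Neither is parallel in $M/I$ to a third element $c$, for then both would be parallel to $c$ in $\widehat M/I$.

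Suppose that $(M\del a,b)/I$ has at least three points. Place three of them at $\infty,0,1$. The positions of $a$ and $b$ in $\widehat M/I$ are then members of $\cF'$ with the same image under $\phi$. So they are equal, a contradiction.

Thus $(M\del a,b)/I$ has just two points, say $c$ and $d$. Choose $J,z,c',d'$ by Lemma \ref{lem:link}, and contract $J$. Use $z,c,d$ as a basis, scaled so that $c'=z+c$ and $d'=z+d$. These operations involve only pivots in $A-a-b$ and scaling by units, so they commute with $\phi$. Write $a=(a_z,a_c,a_d)$ and $b=(b_z,b_c,b_d)$. The coordinates $a_c,a_d,b_c,b_d$ are nonzero, and
\[
\phi(a_c/a_d)=\phi(b_c/b_d).
\]
We prove that $a_c/a_d=b_c/b_d$. This says that $a$ and $b$ are parallel in $\widehat M/I$, which is the desired contradiction.

Whether $a$ or $b$ lies on a given transversal is the same in $M$ as in $\widehat M$.

\begin{claim}\label{cl:trans}
Let $v\in\{a,b\}$. If $v$ lies on exactly one transversal, then $v_c/v_d\in\pm\cF'$. If $v$ lies on more than one, then $v_c/v_d=\pm1$. If $v$ lies on none, then $v_c/v_z$ and $v_d/v_z$ are in $\cF'$.
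\end{claim}

\begin{subproof}
Using $-c'$ as a basis vector in place of $c$ interchanges the roles of $c$ and $c'$, and negates $v_c$. The same holds for $d$ and $d'$. So if $v$ lies on a transversal, we may assume that $v_z=0$. The only other transversal that can contain $v$ is then $c'd'$, and it does so exactly when $v_c=-v_d$. If it does not, contracting $c'$ leaves the four points $c$, $d$, $d-c$ and $v$, with cross ratio $-v_c/v_d$.

If $v$ lies on no transversal, contracting $d$ leaves the four points $z$, $c$, $z+c$ and $v$, with cross ratio $v_c/v_z$. The argument for $v_d/v_z$ is symmetric. Each of these minors avoids $a$ or $b$, so (A2) applies.
\end{subproof}

If each of $a$ and $b$ lies on a transversal, the required equality follows from \ref{cl:trans} and separation. So assume that $b$ lies on none.

If $a$ lies on two transversals, then $a_c/a_d=\varepsilon$ for some $\varepsilon=\pm1$. Hence $\phi(b_c/b_z)=\varepsilon\phi(b_d/b_z)$, and separation gives $b_c/b_d=\varepsilon$.

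If $a$ and $b$ are parallel in $M/J$, then $a$ also lies on no transversal. Separation gives $a_c/a_z=b_c/b_z$ and $a_d/a_z=b_d/b_z$, and the equality follows.

In the remaining case $\{z,a,b\}$, $\{z,c,c'\}$ and $\{z,d,d'\}$ are three distinct lines of $M/J$, and $a$ lies on at most one transversal. So the restriction of $M/J$ to $\{a,b,c,c',d,d'\}$ is $U_{3,6}$ or $P_6$. This is impossible, since $M\in\cQ$.
\end{proof}

\begin{lemma}\label{lem:case2}
Case 2 does not occur.
\end{lemma}

\begin{proof}
In Case 2, the matrix $A$ represents $M$ over $\mathbb{Q}(\alpha,\beta)$, and $\alpha$ and $\beta$ are cross ratios. By Lemma \ref{lem:basic} and Theorem \ref{thm:BOSW}, $M$ has a seed as a minor. The seed has a pentagon, and its cross ratios lie in a subfield generated by one element. This contradicts Lemma \ref{lem:generate}(i).
\end{proof}

From now on $\PP'=\PP$ and $\cF'=\cF$, and $A$ represents $M$ over $\KK(\alpha)$. The cross ratios of $A$ include those of a standard pentagon, so they generate $\KK(\alpha)$. By Lemma \ref{lem:generate}(i), so do the cross ratios of each pentagon of $A$.

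\section{Irrational zeros}

\begin{lemma}\label{lem:zeros}
No nonzero subdeterminant of $A$ has a zero or pole outside $\KK\cup\{\infty\}$.
\end{lemma}

\begin{proof}
Let $\theta\notin\KK$ be algebraic over $\KK$. The generators of $\PP$ are finite and nonzero at $\theta$. So $A(\theta)$ is defined, and the matroid $M'$ that it represents satisfies $M'\del a=M\del a$ and $M'\del b=M\del b$. Every basis of $M'$ is a basis of $M$. We must show that $M'=M$.

\begin{claim}\label{cl:quat}
If $M'$ is quaternary, then $M'=M$.
\end{claim}

\begin{subproof}
Let $B$ and $B'$ be $\gf(4)$-representations of $M$ and $M'$, normalized on the tree of Section \ref{sec:setup}. By Kahn's theorem we may assume that $B-a=B'-a$. Also $B'-b$ is equal to $B-b$ or to its conjugate.

The common pentagon of $M\del a$ and $M\del b$ is also common to them in $B'$. This is clear in outcome (i) of Lemma \ref{lem:pair}. In outcome (ii) it holds because $(X,Y)$ is also a $2$-separation of $M'\del e$: ranks do not increase from $M$ to $M'$, and $r(M'\del e)=r(M)$.

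As $B-a=B'-a$, the matrices $B$ and $B'$ induce equivalent representations of this pentagon. No $\gf(4)$-representation of a pentagon is equivalent to its conjugate. Hence $B-b=B'-b$, and $B=B'$.
\end{subproof}

Suppose, then, that $M'$ has an excluded minor $N'=M'/C\del D$ for the quaternary matroids, with $C$ independent and $D$ coindependent in $M'$. Let $N=M/C\del D$. Every basis of $N'$ is a basis of $N$, so $N$ is a seed by Lemma \ref{lem:relax}.

By pivoting on entries that are nonzero at $\theta$, we obtain from $A$ a representation $W$ of $N$ such that $W(\theta)$ represents $N'$. The support graph of $W(\theta)$ is connected. Normalize $W$ on a spanning tree of that graph; the scalars used are finite and nonzero at $\theta$. Now $W$ is the image of a $\KK_2$-matrix. So there is some $\beta\in\KK(\alpha)$ such that every nonzero subdeterminant of $W$ has the form
\[
\pm\beta^i(\beta-1)^j(\beta+1)^k .
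\]
The seed $N$ has a pentagon, and its cross ratios generate $\KK(\alpha)$. Thus $\KK(\beta)=\KK(\alpha)$, so $\beta$ is a fractional linear function of $\alpha$ over $\KK$. Hence $\beta(\theta)\notin\KK\cup\{\infty\}$. It follows that no nonzero subdeterminant of $W$ vanishes at $\theta$, so $N'=N$. But $N$ is quaternary, a contradiction.
\end{proof}

The cross ratios of $A$ are quotients of products of nonzero subdeterminants, and $\phi$ maps these subdeterminants to units. So (L3) applies to every pentagon of $A$, and gives the following.

\begin{lemma}\label{lem:closure}
If two $U_{2,4}$-minors of a pentagon of $A$ have their cross ratios in $\cF$, then the pentagon is standard. In particular, all five have their cross ratios in $\cF$.
\end{lemma}

\section{Cross ratios}

\begin{lemma}\label{lem:all}
Every cross ratio of $A$ is in $\cF$.
\end{lemma}

\begin{proof}
We specify a $U_{2,4}$-minor by a pair $(I,Q)$, where $I$ is an independent set of size $r(M)-2$ and $(M/I)|Q\cong U_{2,4}$. Call the pair \emph{good} if its cross ratios are in $\cF$. By (A2), it is good whenever $I\cup Q$ misses $a$ or $b$.

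\begin{claim}\label{cl:both}
If $a,b\in Q$, then $(I,Q)$ is good.
\end{claim}

\begin{subproof}
Let $Q=\{a,b,c,d\}$. Suppose first that $(M\del a,b)/I$ has a point $y$ other than $c$ and $d$. If $y$ is parallel to $a$ or $b$, we may use $y$ in place of that element. Otherwise $Q\cup y$ is a pentagon, and its deletions by $a$ and by $b$ are good. So $(I,Q)$ is good by Lemma \ref{lem:closure}.

Now suppose that there is no such $y$. Choose $J,z,c',d'$ by Lemma \ref{lem:link}, and work in $M/J$. Neither $a$ nor $b$ lies on the line $zc$ or $zd$, and $\{z,a,b\}$ is independent. If every transversal contains $a$ or $b$, then $z,a,b$ are the three diagonal points of the quadrangle $c,c',d,d'$. This gives an $F_7^-$-minor. So some transversal contains neither $a$ nor $b$. Since $c,c'$ and $d,d'$ become parallel pairs when $z$ is contracted, we may assume that this transversal is $cd$.

Consider the restriction $N$ of $M/J$ to $\{z,a,b,c,d\}$. The minor we are studying is $N/z$. If $N/c$ or $N/d$ is a $U_{2,4}$, then it is good by the first paragraph, because $z,d,d'$ are distinct points after contracting $c$, and symmetrically. If $N\cong U_{3,5}$, then $N/z$ is good by Lemma \ref{lem:closure}. Otherwise $N$ has just one dependent triple, say $\{a,b,c\}$. Then $\{z,d\}$ is a series pair of $N$, so $N/z$ has the same cross ratios as $N/d$.
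\end{subproof}

Now let $a\in I$, and work in the rank-$3$ matroid $M/(I-a)$. For $q\in Q$, write $(I,Q)^q$ for the pair obtained by interchanging $a$ and $q$. There are three possibilities.
\begin{enumerate}[(a)]
\item The set $Q$ is collinear. Then our minor is a minor of $M\del a$, so $(I,Q)$ is good.
\item No three points of $Q$ are collinear. Then $Q\cup a$ is a pentagon, so $(I,Q)$ is good provided that two of the pairs $(I,Q)^q$ are.
\item For some $q\in Q$, the set $Q-q$ is collinear and its line misses $q$. Then $\{a,q\}$ is a series pair in the restriction to $Q\cup a$, so $(I,Q)$ and $(I,Q)^q$ have the same cross ratios.
\end{enumerate}

\begin{claim}\label{cl:one}
If one of $a,b$ is in $I$ and the other is in $Q$, then $(I,Q)$ is good.
\end{claim}

\begin{subproof}
Say $a\in I$ and $Q=\{b,c,d,f\}$. For $q\neq b$, the pair $(I,Q)^q$ is covered by \ref{cl:both}. So we are done unless (c) holds with $q=b$, that is, unless $c,d,f$ lie on a line that misses $b$.

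As $M\del a,b$ has full rank, some element $g\notin\{a,b\}$ lies off this line. If $g$ is parallel to $a$, we can replace $a$ by $g$ in $I$. If $g$ lies elsewhere on the line $ab$, we can replace $b$ by $g$ in $Q$. In both cases $(I,Q)$ is good.

Otherwise, since the six points $a,b,c,d,f,g$ do not form $P_6$, one of the lines $ag$ and $bg$ contains one of $c,d,f$, say $c$. The pairs $(I,Q)$ and $(I,Q)^b$ have the same cross ratios, so by symmetry we may assume that this line is $ag$. We can then replace $c$ by $g$ in $Q$. The points $g,d,f$ are not collinear, so the new pair is covered by the first paragraph.
\end{subproof}

Finally, if $a,b\in I$, then each pair $(I,Q)^q$ arising in (b) or (c) is covered by \ref{cl:one}. So $(I,Q)$ is good.
\end{proof}

\section{Wrapping up}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A$ be the matrix constructed from a minimal counterexample. Its entries lie in $\PP$, and by Lemma \ref{lem:all} its cross ratios lie in $\cF$. So it is a $\PP$-matrix, by Lemma \ref{lem:pmatrix}. All its pentagons are standard, by Lemma \ref{lem:closure}. By (A1), it is a lift of $A_0$, a contradiction.
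\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (i) implies (ii). The polynomials $f_0,\dots,f_6$ have at most six roots in any field, so $\Fib$ has a homomorphism to every field with at least seven elements. It also has homomorphisms to $\gf(4)$ and $\gf(5)$, given by $\alpha\mapsto\omega$ and $\alpha\mapsto3$. So (iii) implies (i).

Assume (ii). We may suppose that $M$ is $3$-connected. The pentagon $K_0$ gives a homomorphism from $\UU_2$ to $\Fib$, so (iii) holds if $M$ is $2$-regular. Otherwise $M$ has a seed as a minor, by Theorem \ref{thm:BOSW}. By Lemmas \ref{lem:seed} and \ref{lem:fib1}, any $\PP_0$-representation of $M$ has a standard pentagon. Theorem \ref{thm:main} now gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly (i) implies (ii), and (iii) implies (i) by mapping $\alpha$ to any element outside $\gf(2)$. Assume (ii), and suppose that $M$ is $3$-connected. If $M$ has a pentagon, then (iii) follows from Lemma \ref{lem:two} and Theorem \ref{thm:main}.

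Otherwise we use the theorem of Semple and Whittle \cite{SW} that a $3$-connected representable matroid with no $U_{2,5}$- or $U_{3,5}$-minor is binary or ternary. A ternary matroid representable over $\gf(8)$ is near-regular \cite{W97}. Both $\gf(2)$ and the near-regular partial field have homomorphisms to $\UU_1^{(2)}$, so (iii) holds.
\end{proof}

The main obstacle to removing the hypothesis on $U_{3,6}$ is in Lemma \ref{lem:relax}. A $U_{3,6}$-minor can specialize to $P_6$, and this does not force the point of specialization to be rational. Lemma \ref{lem:generate} also fails, since a pentagon does not determine a representation of $U_{3,6}$.

\end{document}
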